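\documentclass{article}

\usepackage{amssymb,amsmath,amsthm}

\newcommand{\GA}{{\rm GA}}
\newcommand{\TA}{{\rm TA}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\Af}{{\rm Aff}}
\newcommand{\id}{{\rm id}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\pri}{\smallsetminus}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Co-tameness in dimension three and the subgroups\\ between the affine and tame groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An automorphism of $\A^n$ is \emph{co-tame} when the group it generates with the affine maps contains every tame automorphism. We show that over $\C$ no algorithm recognizes this property, for any $n\ge3$. This includes dimension three, where tameness itself is decidable. Over an arbitrary field $\K$ of characteristic zero, we determine which lattices occur as intervals between the affine group and the tame group: they are the algebraic lattices with at most $|\K|$ compact elements. Each of them is even the lattice of all proper subgroups of the tame group that contain a suitable subgroup. Both results rest on a free product theorem for a class of sets of automorphisms that we call \emph{thin}.
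\end{abstract}

\section{Introduction}

Let $\K$ be a field of characteristic zero and let $\GA_n(\K)$ be the group of polynomial automorphisms of $\A^n_\K$. It contains the affine group $\Af_n(\K)$ and the tame group $\TA_n(\K)$, which is generated by the affine and the elementary automorphisms. Following Edo \cite{E}, one calls $\phi\in\GA_n(\K)$ \emph{co-tame} if $\langle\Af_n(\K),\phi\rangle\supset\TA_n(\K)$. The notion is of interest only for $n\ge3$, and there it raises two basic questions. Which automorphisms are co-tame? And what does the lattice of \emph{intermediate subgroups}, those between $\Af_n(\K)$ and $\TA_n(\K)$, look like?

Derksen found the first co-tame automorphism, and Bodnarchuk proved that the non-affine triangular, parabolic and biparabolic maps are co-tame (see \cite{EL2} for an account). Edo and Lewis \cite{EL2} added the non-affine $3$-triangular and translation degenerate maps, and Yasuda \cite{Y1} found further examples. Edo \cite{E2} showed that a closed subgroup strictly containing $\Af_n(\K)$ contains $\TA_n(\K)$. In the other direction, Edo and Lewis \cite{EL1,EL2} and Yasuda \cite{Y2} constructed non-affine automorphisms of $\A^3$ that are not co-tame.

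Dimension three is where a complete criterion would seem most likely. There Shestakov and Umirbaev \cite{SU} gave an algorithm that recognizes tame automorphisms, and Lamy and Przytycki \cite{LP} proved that the tame group is acylindrically hyperbolic. Our first result is that no effective criterion exists, in dimension three or in any higher dimension.

\begin{theorem}\label{mt1}
Let $n\ge3$. Suppose that $\K$ contains all roots of unity and two elements $v,t$ algebraically independent over $\Q$; for example, $\K=\C$. Let $E\subset\IN$ be recursively enumerable. Then there is $\Phi\in\GA_n(\Q(v,t)[T])$, all of whose specializations $\Phi_c$ $(c\in\K)$ are tame, such that for every $m\in\IN$
$$\Phi_{v^{2^m}}\ \text{is co-tame}\iff m\in E.$$
In particular, no algorithm decides whether a tame automorphism of $\A^n_\K$ with coefficients in $\Q(v,t)$ is co-tame, even if its degree is bounded by a suitable constant.
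\end{theorem}

The proof needs both the transcendental coefficients and the roots of unity. It leaves open whether co-tameness is decidable for automorphisms of $\A^3$ with algebraic coefficients. Our result on the second question holds over every $\K$. Recall that a complete lattice is \emph{algebraic} if each of its elements is a join of compact elements; all finite lattices are algebraic.

\begin{theorem}\label{mt2}
Let $n\ge3$. For a lattice $\mathcal L$, the following are equivalent:\\
$(i)$ $\mathcal L$ is isomorphic to an interval in the lattice of intermediate subgroups,\\
$(ii)$ $\mathcal L$ is algebraic and has at most $|\K|$ compact elements,\\
$(iii)$ for some intermediate subgroup $G$, the proper subgroups of $\TA_n(\K)$ that contain $G$ form a lattice isomorphic to $\mathcal L$.\\
Moreover, exactly $2^{|\K|}$ maximal subgroups of $\TA_n(\K)$ contain $\Af_n(\K)$.
\end{theorem}

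The mechanism behind both theorems is as follows. Let $\delta$ be co-tame, let $\gamma$ be tame, let $H$ be a group of automorphisms, and let $\tau$ be one more automorphism. Consider the group generated by
$$H,\qquad \gamma\,\Af_n(\K)\,\gamma^{-1},\qquad \tau\gamma\,\delta\,\gamma^{-1}\tau^{-1}.$$
If $\tau\in H$, it contains $\TA_n(\K)$. If $\tau\notin H$, the group $H$ is small and $\gamma$ is complicated enough, then it is an amalgamated product and does not contain $\TA_n(\K)$. Thus a membership problem becomes a generation problem.

Two difficulties remain. For Theorem \ref{mt1}, all the generators must be packed into a single automorphism. We do this with roots of unity, so $\gamma$ has to commute with the finite group
$$C_r=\{\sigma_\zeta\mid \zeta\in\K,\ \zeta^r=1\},\qquad \sigma_\zeta=(\zeta x_1,\,x_2,\,\zeta^{-1}x_3,\ldots,\zeta^{-1}x_n).$$
For Theorem \ref{mt2}, the construction must be repeated infinitely often, so it has to accept groups $H$ of unbounded degree. For this we introduce \emph{thin} sets (Definition \ref{def:thin}). Our main tool deals with both points.

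\begin{theorem}\label{mt3}
Let $n\ge3$ and $d,r\ge1$, and let $S\subset\GA_n(\K)$ be thin and closed under inversion. There is $\gamma\in\TA_n(\Q)$, commuting with every element of $C_r$, such that every \emph{reduced word}
$$\alpha_k\gamma^{c_k}\alpha_{k-1}\cdots\alpha_1\gamma^{c_1}\alpha_0\qquad(k\ge1,\ c_j\in\Z\pri\{0\},\ \alpha_j\in S,\ \alpha_1,\ldots,\alpha_{k-1}\notin C_r)$$
has degree greater than $d$. Moreover, the set of all reduced words is thin.
\end{theorem}

The idea of proving that a subgroup is proper by following degrees along reduced words comes from \cite{EL1}. Simulating a register machine inside a solvable group goes back to Kharlampovich \cite{Kh}, and building maximal subgroups by adding ping-pong generators goes back to Margulis and Soifer \cite{MS}.

In section \ref{sec:sub} we deduce Theorems \ref{mt1} and \ref{mt2} from Theorem \ref{mt3}, which is proved in section \ref{sec:words}. Section \ref{sec:real} shows that co-tameness depends on the ground field.

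\subsection{Polynomial Automorphisms}

From now on $n\ge3$. We write an automorphism as $\phi=(\phi_1,\ldots,\phi_n)$, and $\phi\psi$ is the composition of maps. As in \cite{EL2}, we put $(P)\phi=P(\phi_1,\ldots,\phi_n)$, so that $(P)(\phi\psi)=((P)\phi)\psi$. We also use the following notation.

\begin{itemize}
\item $|\phi|_i=\deg\phi_i\ge1$ and $\deg\phi=\max_i|\phi|_i$. Thus $\deg(\phi\psi)\le\deg\phi\,\deg\psi$.
\item $B_d$ is the set of $\phi\in\GA_n(\K)$ with $\deg\phi\le d$ and $\deg\phi^{-1}\le d$. A set or a sequence is \emph{bounded} if it lies in some $B_d$.
\item If $P$ does not involve $x_j$, then $e_j(P)=(x_1,\ldots,x_j+P,\ldots,x_n)$. These are the \emph{elementary} automorphisms.
\item The variables $x_1,x_2,x_3,\ldots,x_n$ have \emph{weights} $w_1=1$, $w_2=0$, $w_3=\cdots=w_n=-1$. If $P$ is homogeneous of weight $w$, then
\begin{equation}\label{eq:weight}
\sigma_\zeta\,e_j(P)\,\sigma_\zeta^{-1}=e_j(\zeta^{w_j-w}P).
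\end{equation}
\item An automorphism \emph{centralizes} $C_r$ if it commutes with each element of $C_r$. This holds for $e_j(P)$ if all monomials of $P$ have weight congruent to $w_j$ modulo $r$.
\end{itemize}

\subsection{Thin Sets}

\begin{definition}\label{def:thin}
A sequence $(\psi_\nu)$ in $\GA_n(\K)$ is \emph{incompressible} if there is $\epsilon>0$ with the following property: for each $d$, once $\nu$ is large enough, $\deg(\beta\psi_\nu)\ge\epsilon\deg\psi_\nu$ for all $\beta\in B_d$.

A set $S\subset\GA_n(\K)$ is \emph{thin} if, for every incompressible sequence $(\psi_\nu)$, every sequence $(\alpha_\nu)$ in $S$ with $\deg(\alpha_\nu\psi_\nu)=O(\deg\psi_\nu)$ is bounded.
\end{definition}

\begin{lemma}\label{lem:thin}\ \\
1) If $(\psi_\nu)$ is incompressible and $(\beta_\nu)$ is bounded, then $(\beta_\nu\psi_\nu)$ is incompressible, and $\deg(\beta_\nu\psi_\nu)/\deg\psi_\nu$ lies between two positive constants.\\
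2) Bounded sets, subsets of thin sets and unions of two thin sets are thin.\\
3) If $S$ is thin, then so is $B_dSB_d$.
\end{lemma}

\begin{proof}
If $\beta_\nu\in B_e$, the ratio in 1) lies in $[1/e,e]$. Since $B_dB_e\subset B_{de}$, the new sequence is incompressible with constant $\epsilon/e$. Statement 2) follows from the definition, because a subsequence of an incompressible sequence is incompressible. For 3), let $\alpha_\nu\in S$ and $\beta_\nu,\beta'_\nu\in B_d$ satisfy $\deg(\beta'_\nu\alpha_\nu\beta_\nu\psi_\nu)=O(\deg\psi_\nu)$. Then $\deg(\alpha_\nu\beta_\nu\psi_\nu)=O(\deg(\beta_\nu\psi_\nu))$, so $(\alpha_\nu)$ is bounded by 1).
\end{proof}

\section{Subgroups containing the affine group}\label{sec:sub}

In this section we take Theorem \ref{mt3} for granted. We abbreviate $\Af=\Af_n(\K)$ and $\TA=\TA_n(\K)$.

\subsection{Known results}

We quote three results. The first is proved in \cite[Section 2.1]{EL2} for triangular maps, and every elementary map becomes triangular after a permutation of the variables.

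\begin{theorem}[Derksen, Bodnarchuk]\label{thm:DB}
Every non-affine elementary automorphism is co-tame.
\end{theorem}

\begin{theorem}[Minsky \cite{Minsky}]\label{thm:minsky}
For each recursively enumerable $E\subset\IN$ there is a register machine which, started with $m$ in its first register and $0$ in the others, halts if and only if $m\in E$.
\end{theorem}

Such a machine has finitely many states and registers. Each instruction either increments a register, or tests a register and decrements it if it is nonzero. We may assume that the machine starts in state $1$, halts in state $0$, and empties its registers before halting.

\begin{theorem}[T\r{u}ma \cite{Tuma}]\label{thm:tuma}
Every algebraic lattice is isomorphic to the lattice $[U,W]$ of subgroups of some group $W$ that contain some subgroup $U$.
\end{theorem}

\begin{remark}\label{rem:card}
If the lattice has at most $|\K|$ compact elements, one can take $|W|\le|\K|$. Indeed, the compact elements of $[U,W]$ are the groups $\langle U,X\rangle$ with $X$ finite. Choose one such $X$ for each of them. In countably many steps, enlarge the union of these sets to a subgroup $W_0$ with $|W_0|\le|\K|$ such that
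$$W_0\cap\langle U,X\rangle=\langle U\cap W_0,X\rangle\quad\text{for all finite }X\subset W_0.$$
Then $G\mapsto G\cap W_0$ is an isomorphism $[U,W]\to[U\cap W_0,W_0]$, with inverse $G_0\mapsto\langle U,G_0\rangle$.
\end{remark}

\subsection{Amalgamated products}

Once $\gamma$ has been chosen, we write $\widehat\alpha=\gamma\alpha\gamma^{-1}$, and likewise for subgroups.

\begin{theorem}\label{thm:amalgam}
Let $H$ be a thin subgroup of $\GA_n(\K)$ containing $C_r$, let $d\ge1$, and let $\gamma$ be given by Theorem \ref{mt3} for $S=B_dHB_d$. Let $Z\subset B_d$ be a set of elements centralizing $C_r$ such that the cosets $H\tau$ $(\tau\in Z)$ are pairwise distinct. For each $\tau\in Z$, let $A_\tau$ be a group with $C_r\subset A_\tau\subset B_d$. Then
$$G=\langle H,\ \tau\widehat{A_\tau}\tau^{-1}\ (\tau\in Z)\rangle$$
is the free product of these subgroups amalgamated over $C_r$. Moreover, $G$ is thin and $G\cap B_d\subset H$.
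\end{theorem}

\begin{proof}
Each of the subgroups contains $C_r$. Consider a nonempty product of elements of these subgroups, none in $C_r$, in which neighbours come from different subgroups. Unless it is a single element of $H$, it has the form
$$(h_0\tau_1)\,\gamma\alpha_1\gamma^{-1}\,(\tau_1^{-1}h_1\tau_2)\,\gamma\alpha_2\gamma^{-1}\cdots\gamma\alpha_k\gamma^{-1}\,(\tau_k^{-1}h_k),$$
where $k\ge1$, $\alpha_i\in A_{\tau_i}\pri C_r$ and $h_i\in H$, and where $h_i\notin C_r$ whenever $\tau_i=\tau_{i+1}$. If $\tau_i^{-1}h_i\tau_{i+1}=\sigma\in C_r$, then $h_i\tau_{i+1}=\sigma\tau_i$. This forces $\tau_i=\tau_{i+1}$ and $h_i=\sigma$, which is excluded. So the product is a reduced word in the sense of Theorem \ref{mt3}, and it has degree greater than $d$. In particular it is not the identity. Finally, $G$ lies in the union of $H$ and the set of reduced words, so it is thin.
\end{proof}

\begin{corollary}\label{cor:test}
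Let $H$ be a group with $C_r\subset H\subset B_d$, and let $\gamma$ be as in Theorem \ref{thm:amalgam}. Let $\delta\in B_d$ be elementary and non-affine, and let $\tau\in B_d$ centralize $C_r$. Then
$$\langle H,\ \widehat{\Af},\ \tau\widehat\delta\tau^{-1}\rangle\supset\TA\iff\tau\in H.$$
\end{corollary}

\begin{proof}
Call this group $G$. If $\tau\in H$, then $G$ contains $\widehat{\Af}$ and $\widehat\delta$, hence $\gamma\,\TA\,\gamma^{-1}=\TA$ by Theorem \ref{thm:DB}. If $\tau\notin H$, apply Theorem \ref{thm:amalgam} with $Z=\{\id,\tau\}$, $A_{\id}=\Af$ and $A_\tau=\langle C_r,\delta\rangle$; the last group lies in $B_d$ by \eqref{eq:weight}. We get $G\cap B_d\subset H$. If $G$ contained $\TA$, then $H$ would contain $\Af$ and $\delta$, hence $\TA$. This is impossible since $H$ is bounded.
\end{proof}

\subsection{Co-tameness is undecidable}

Here we prove Theorem \ref{mt1}. Let $\K,v,t,E$ be as in its statement, and let $\K_0$ be the field of algebraic numbers in $\K$. We encode $E$ first in an additive subgroup of $\K$, then in a bounded group $H$, and finally in single automorphisms.

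\begin{lemma}\label{lem:machine}
There are integers $N,l\ge1$, elements $f_1,\ldots,f_l\in\Z[v^{\pm1},t^{\pm1}]$, and rings $R_1,\ldots,R_l$, each equal to $\Z[s^{\pm1}]$, $\Z[t^{\pm1}]$ or $\Z[s^{\pm1},t^{\pm1}]$ where $s=v^N$, such that the additive group $\Lambda=\sum_if_iR_i$ has the following properties:\\
1) if $m\in E$, then $vs^{2^m}-s\in\Lambda$,\\
2) if $m\notin E$, then $vs^{2^m}-s$ does not lie in the $\K_0$-span $\K_0\Lambda$.
\end{lemma}

\begin{proof}
Take the machine of Theorem \ref{thm:minsky} and, as in \cite{Minsky}, record the contents $m_1,m_2,\ldots$ of its registers by the integer $2^{m_1}3^{m_2}\cdots$. Incrementing the register attached to a prime $\ell$ becomes the rule $(q,\nu)\to(q',\ell\nu)$. Testing it becomes the rules $(q,\ell\nu)\to(q',\nu)$ and $(q,b+\ell\nu)\to(q'',b+\ell\nu)$ for $0<b<\ell$. We obtain finitely many rules
\begin{equation}\label{eq:rule}
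(q,\,b+a\nu)\to(q',\,b'+a'\nu)\qquad(\nu\in\Z).
\end{equation}
Each pair has at most one successor, and $(0,1)$ has none. Put $\chi(q,i)=1$ if $(q,i)$ equals or leads to $(0,1)$, and $\chi(q,i)=0$ otherwise. Then $\chi$ takes the same value on both sides of \eqref{eq:rule}, and $\chi(1,2^m)=1$ exactly when $m\in E$.

Attach two new labels $p,p'$ to each rule. Number the states and the new labels $0,\ldots,N-1$, and write $[p,i,j]=v^ps^it^j$ for any label $p$ and $i,j\in\Z$. These monomials form a basis of $\K_0[v^{\pm1},t^{\pm1}]$ over $\K_0$. Each rule \eqref{eq:rule} contributes five summands to $\Lambda$:
\begin{align*}
&([q,b,0]-[p,0,0])\,\Z[s^{\pm1}], &&([q',b',0]-[p',0,0])\,\Z[s^{\pm1}],\\
&([p,a,0]-[p,0,1])\,\Z[s^{\pm1},t^{\pm1}], &&([p',a',0]-[p',0,1])\,\Z[s^{\pm1},t^{\pm1}],\\
&([p,0,0]-[p',0,0])\,\Z[t^{\pm1}].
\end{align*}
Modulo $\Lambda$ we then have
$$[q,b+a\nu,0]\equiv[p,a\nu,0]\equiv[p,0,\nu]\equiv[p',0,\nu]\equiv[p',a'\nu,0]\equiv[q',b'+a'\nu,0].$$
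Since $vs^{2^m}-s=[1,2^m,0]-[0,1,0]$, this proves 1).

For 2), define a $\K_0$-linear form by $[q,i,j]\mapsto\chi(q,i)$ for each state $q$, and by
$$[p,i,j]\mapsto\chi(q,b+i+aj),\qquad[p',i,j]\mapsto\chi(q',b'+i+a'j)$$
for the labels of the rule \eqref{eq:rule}. It vanishes on all five summands, and its value at $vs^{2^m}-s$ is $\chi(1,2^m)-1$.
\end{proof}

Set $d=6^{l+1}$ and $r=6^{l+2}$. For $1\le i\le l$, let
$$P_i=x_1^{6^i},\qquad P_i=x_3^{6^i}\qquad\text{or}\qquad P_i=x_1^{6^i+1}x_3,$$
according as $R_i$ is $\Z[s^{\pm1}]$, $\Z[t^{\pm1}]$ or $\Z[s^{\pm1},t^{\pm1}]$. Thus $P_i$ has weight $\pm6^i$. Define
\begin{align*}
\mu_0&=e_1(1)\,e_3(1), & \mu_i&=e_2(f_iP_i)\quad(1\le i\le l),\\
\kappa&=(sx_1,x_2,tx_3,x_4,\ldots,x_n), & H&=\langle C_r,\kappa,\mu_0,\ldots,\mu_l\rangle.
\end{align*}
An element of $H$ has second component $x_2+P(x_1,x_3)$ with $\deg P\le d$, and for $i\ne2$ its $i$-th component is an affine function of $x_i$. So $H\subset B_d$.

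\begin{lemma}\label{lem:center}
If $c\in d!\,\Lambda$, then $e_2(c)\in H$. If $c\in\K$ and $e_2(c)\in H$, then $c\in\K_0\Lambda$.
\end{lemma}

\begin{proof}
Consider the points $(a_1,\ldots,a_n)\in\K^n$ with $a_1\in\K_0[s^{\pm1}]$, $a_2\in\K_0\Lambda$ and $a_3\in\K_0[t^{\pm1}]$. They form a set that contains the origin and is stable under the generators of $H$ and their inverses. This proves the second claim.

For the first, let $V$ be the additive group of all $P\in\K[x_1,x_3]$ with $e_2(P)\in H$. Conjugating $\mu_0$, we see that $H$ contains the translations of the $(x_1,x_3)$-plane by the vectors
\begin{equation}\label{eq:vectors}
(\zeta s^j,\,\zeta^{-1}t^j)\qquad(\zeta^r=1,\ j\in\Z).
\end{equation}
Hence $V$ is stable under finite differences along these vectors. Let $e=\deg P_i$. By Taylor's formula, the $e$-fold difference of $f_iP_i$ along vectors $u_1,\ldots,u_e$ of the form \eqref{eq:vectors} is the constant $f_i\,\partial_{u_1}\cdots\partial_{u_e}P_i$, which therefore lies in $V$.

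If $P_i=x_1^e$ or $P_i=x_3^e$, take $u_1=(s^j,t^j)$ and $u_k=(1,1)$ for $k>1$. We get $e!\,f_is^j\in V$ or $e!\,f_it^j\in V$, respectively.

If $P_i=x_1^{e-1}x_3$, write $u_k=(a_k,b_k)$. The constant is
$$(e-1)!\,f_i\,(T_1+\cdots+T_e),\qquad T_k=b_k\prod_{k'\ne k}a_{k'}.$$
Let $\iota^2=-1$. Since $4$ divides $r$, we may replace $u_1$ and $u_2$ by $(\iota a_1,-\iota b_1)$ and $(-\iota a_2,\iota b_2)$. This changes the signs of $T_1$ and $T_2$ and fixes the other $T_k$. So $2(e-1)!\,f_i(T_1+T_2)\in V$. The same holds for $T_1+T_3$ and $T_2+T_3$, whence $4(e-1)!\,f_iT_1\in V$. Taking $u_1=(s^j,t^j)$, $u_2=(s^{j'},t^{j'})$ and $u_k=(1,1)$ for $k>2$ gives $T_1=s^{j'}t^j$.

Both $e!$ and $4(e-1)!$ divide $d!$, so $d!\,f_iR_i\subset V$ in all cases.
\end{proof}

Let $\gamma$ be as in Corollary \ref{cor:test}, and let $\delta=e_2(x_1^d)$. For $c\in\K$ put
$$\tau_c=e_2\big(d!\,(vc^N-s)\big),\qquad \Psi_c=\mu_0\mu_1\cdots\mu_l\cdot\tau_c\widehat\delta\tau_c^{-1}\cdot\kappa.$$
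Note that $\tau_c$ centralizes $C_r$. The exponents were chosen so that $C_r$ can take this product apart.

\begin{lemma}\label{lem:unpack}
We have $\langle C_r,\Psi_c\rangle=\langle H,\ \tau_c\widehat\delta\tau_c^{-1}\rangle$.
\end{lemma}

\begin{proof}
Write $\mu_{l+1}=\tau_c\widehat\delta\tau_c^{-1}$ and $\mu_{l+2}=\kappa$. Fix $0\le i\le l+1$ and set $\psi=\mu_i\mu_{i+1}\cdots\mu_{l+2}$. By induction on $i$, it suffices to show that $\mu_i\in\langle C_r,\psi\rangle$.

Let $\sigma=\sigma_\zeta\in C_r$, where $\zeta$ has order $6^{i+1}$. Recall that $\gamma$, $\tau_c$ and $\kappa$ centralize $C_r$. By \eqref{eq:weight}, $\sigma$ commutes with $\mu_j$ for all $j>i$. For $i\ge1$, conjugation by $\sigma$ multiplies the polynomial defining $\mu_i$ (namely $f_iP_i$, or $x_1^d$ if $i=l+1$) by a primitive sixth root of unity. For $i=0$, it does the same to each of the two nonzero entries of the translation vector. A primitive sixth root of unity $\xi$ satisfies $\xi-1=\xi^2$. Therefore
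$$\sigma\psi\sigma^{-1}\psi^{-1}=\sigma\mu_i\sigma^{-1}\mu_i^{-1}=\sigma^2\mu_i\sigma^{-2},$$
and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mt1}]
Set $\Phi_c=\gamma^{-1}\Psi_c\gamma$. These maps are tame, and they are the specializations of an element of $\GA_n(\Q(v,t)[T])$. Since $C_r\subset\widehat{\Af}$, Lemma \ref{lem:unpack} gives
$$\gamma\,\langle\Af,\Phi_c\rangle\,\gamma^{-1}=\langle H,\ \widehat{\Af},\ \tau_c\widehat\delta\tau_c^{-1}\rangle.$$
As $\gamma$ is tame, Corollary \ref{cor:test} shows that $\Phi_c$ is co-tame if and only if $\tau_c\in H$. For $c=v^{2^m}$ we have $vc^N-s=vs^{2^m}-s$. By Lemmas \ref{lem:machine} and \ref{lem:center}, $\tau_c\in H$ is then equivalent to $m\in E$. For the last assertion, take $E$ not recursive.
\end{proof}

\begin{remark}
For $n\ge4$, the group $\GL_n(\Z)$ contains a product of two non-abelian free groups. By Mihailova's theorem \cite{Mi}, it has a finitely generated subgroup with undecidable membership problem. Apply Corollary \ref{cor:test} to this subgroup, with $r=1$. It follows that for every $\K$, no algorithm decides whether a finite subset of $\TA_n(\Q)$ generates $\TA$ together with $\Af$.
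\end{remark}

\subsection{The lattice of intermediate subgroups}

Now $\K$ is arbitrary, $r=1$, and $\delta=e_1(x_2^2)$. By Theorem \ref{thm:DB}, an intermediate subgroup is proper exactly when it omits $\delta$.

\begin{theorem}\label{thm:maximal}
Let $M_0$ be a thin intermediate subgroup with $\delta\notin M_0$. Then $\TA$ has a proper subgroup of the form $M=M_0*L$ with the following property. If $Q$ is the normal closure of $L$ in $M$, then $\langle Q,\phi\rangle=\TA$ for every $\phi\in\TA\pri M$. In particular, $M$ is a maximal subgroup of $\TA$.
\end{theorem}

\begin{proof}
We construct thin subgroups $M_0\subset M_1\subset\cdots$ of $\TA$ that omit $\delta$. Given $M_i$, let $Z_i\subset B_{i+2}\cap\TA$ be a set of representatives for the cosets $M_i\phi$ with $\phi\in B_{i+2}\cap\TA$, chosen so that $\id\in Z_i$. Apply Theorem \ref{thm:amalgam} with $H=M_i$, $d=i+2$, $Z=Z_i$, $A_{\id}=\Af$, and $A_\tau=\langle\delta\rangle$ for $\tau\ne\id$. We obtain a tame $\gamma_i$ and a thin group $M_{i+1}=M_i*L_i$, where
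$$L_i=\langle\gamma_i\,\Af\,\gamma_i^{-1},\ \tau\gamma_i\delta\gamma_i^{-1}\tau^{-1}\ (\tau\in Z_i,\ \tau\ne\id)\rangle.$$
Since $M_{i+1}\cap B_2\subset M_i$, the group $M_{i+1}$ omits $\delta$. So does $M=\bigcup_iM_i=M_0*L$, where $L$ is the free product of the $L_i$.

Let $\phi\in\TA\pri M$, and choose $i$ with $\phi\in B_{i+2}$. Then $\phi=\mu\tau$ with $\mu\in M_i$ and $\tau\in Z_i\pri\{\id\}$. Hence $\phi\gamma_i\delta\gamma_i^{-1}\phi^{-1}\in\mu L\mu^{-1}\subset Q$. So $\langle Q,\phi\rangle$ contains both $\gamma_i\delta\gamma_i^{-1}$ and $\gamma_i\,\Af\,\gamma_i^{-1}$, and these generate $\TA$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mt2}]
The implication $(iii)\Rightarrow(i)$ holds because the join of two proper subgroups containing $G$ is then proper. The union of all of them is thus a subgroup omitting $\delta$, and it is the top of the required interval. For $(i)\Rightarrow(ii)$, an interval $[U,W]$ of subgroups is algebraic, its compact elements are the groups finitely generated over $U$, and $|\TA|=|\K|$.

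For the remaining claims we apply Theorem \ref{thm:amalgam} with $H=\Af$, $d=2$ and $Z=\{e_1(cx_2^2)\mid c\in\K\}$. Given $I\subset Z$, take $A_\tau=\Af$ for $\tau\in I$ and $A_\tau=\langle\delta\rangle$ for $\tau\notin I$. This produces thin intermediate subgroups $G_I$ that omit $\delta$, all built with the same $\gamma$.

$(ii)\Rightarrow(iii)$: By Theorem \ref{thm:tuma} and Remark \ref{rem:card}, $\mathcal L\cong[U,W]$ with $|W|\le|\K|$. We have $G_\emptyset=\Af*F$, where $F$ is free of rank $|\K|$. Theorem \ref{thm:maximal} with $M_0=G_\emptyset$ gives a maximal subgroup $M=\Af*F*L$. Choose a surjection $\pi:M\to W$ that is trivial on $\Af$ and on $L$, and put $G=\pi^{-1}(U)$. Then $G$ contains $\Af$ and $Q$, so every proper subgroup of $\TA$ containing $G$ lies in $M$. These subgroups therefore form the interval $[G,M]\cong[U,W]$.

Finally, by Zorn's lemma each $G_I$ lies in a subgroup of $\TA$ that is maximal among those omitting $\delta$. Such a subgroup is a maximal subgroup of $\TA$. If $I\ne J$, choose $\tau$ in exactly one of them. Then $\langle G_I,G_J\rangle$ contains $\tau\widehat{\Af}\tau^{-1}$ and $\tau\widehat\delta\tau^{-1}$, so it equals $\TA$. The $2^{|\K|}$ sets $I$ thus yield distinct maximal subgroups, and $\TA$ has only $2^{|\K|}$ subsets.
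\end{proof}

\section{Degrees of reduced words}\label{sec:words}

This section proves Theorem \ref{mt3}, and it does not use section \ref{sec:sub}. We play ping-pong on the group $\GA_n(\K)$ itself, keeping track of the degrees of the components.

\begin{definition}
Let $D\ge2$.\\
1) An automorphism $\psi$ is \emph{$j$-dominant} if $|\psi|_j>|\psi|_i$ for all $i\ne j$. It is \emph{$D$-steep} if $|\psi|_i\ge D|\psi|_{i+1}$ for $1\le i<n$.\\
2) The map $e_j(P)$ is a \emph{full shear of index $j$ and level $D$} if one monomial of $P$ is divisible by all the others and by $\prod_{i\ne j}x_i^D$.\\
3) An automorphism $\beta$ is \emph{$x_1$-parabolic} if none of $\beta_2,\ldots,\beta_n$ involves $x_1$.
\end{definition}

After exchanging $x_1$ and $x_n$, the last notion is that of a parabolic automorphism in \cite{EL2}. For all $j$ and $D$ there is a full shear $e_j(P)$ of level $D$ that centralizes $C_r$ and for which $P$ is a monic monomial: adjust the exponent of $x_1$ or $x_3$ modulo $r$. We fix one, call it $\varepsilon_{j,D}$, and set
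$$\Sigma_D=\varepsilon_{1,D}\,\varepsilon_{2,D}\cdots\varepsilon_{n,D}.$$

\begin{lemma}\label{lem:degrees}
Let $\psi\in\GA_n(\K)$.\\
1) If $\psi$ is not $j$-dominant and $\varepsilon$ is a full shear of index $j$ and level $D$, then $\varepsilon\psi$ is $j$-dominant and $\deg(\varepsilon\psi)\ge D\deg\psi$.\\
2) If $\psi$ is $1$-dominant, then $\Sigma_D\psi$ is $D$-steep and $\deg(\Sigma_D\psi)\ge D\deg\psi$.\\
3) If $\psi$ is $D$-steep and $\beta\in\GA_n(\K)$ has degree less than $D$, then $\deg(\beta\psi)\ge\deg\psi$. If $\beta\psi$ is also $D$-steep, then $\beta$ is $x_1$-parabolic.
\end{lemma}

\begin{proof}
1) Write $\varepsilon=e_j(P)$. All $|\psi|_i$ are positive, so the top monomial of $P$ alone determines the degree of $(P)\psi$. This degree is at least $D\max_{i\ne j}|\psi|_i=D\deg\psi$.

2) Apply 1) for $j=n,n-1,\ldots,1$ in turn.

3) Let $x^a$ and $x^b$ be monomials of degree less than $D$, with $a>b$ lexicographically. If $i$ is the first index where they differ, then $\sum_k(a_k-b_k)|\psi|_k\ge|\psi|_i-(D-1)|\psi|_{i+1}>0$, where $|\psi|_{n+1}=0$. So if $\deg P<D$, no cancellation lowers the degree of $(P)\psi$. In particular $|\beta\psi|_i\ge|\psi|_1=\deg\psi$ whenever $\beta_i$ involves $x_1$, and some $\beta_i$ does. On the other hand $|\beta\psi|_1<D|\psi|_1$. If $\beta\psi$ is $D$-steep, it follows that $|\beta\psi|_i<|\psi|_1$ for $i\ge2$, so these $\beta_i$ do not involve $x_1$.
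\end{proof}

We next look for coordinates in which, apart from the elements of $C_r$, no automorphism of small degree is $x_1$-parabolic. Two full shears suffice.

\begin{lemma}\label{lem:oneshear}
Given $d,r\ge1$, there is a full shear $\eta\in\TA_n(\Q)$ of index $2$, centralizing $C_r$, with the following property. If $\deg\beta\le d$ and $\eta^{-1}\beta\eta$ is $x_1$-parabolic, then $\beta=\sigma e_2(Q)$ with $\sigma\in C_r$ and $Q\in\K[x_3,\ldots,x_n]$.
\end{lemma}

\begin{proof}
Choose pairwise distinct positive integers $a_i,b_i$ $(i\ne2)$ with $a_1-a_3-\cdots-a_n\equiv-1\pmod r$, and put
$$F=x_1^{a_1}(x_1^r-1)^{b_1}\prod_{i\ge3}x_i^{a_i}(x_1x_i-1)^{b_i}.$$
Choose $m>d+1$ with $m\equiv1\pmod r$. Let $P$ be the multiple of $x_1$ with $\partial_1P=F^m$, where $\partial_i=\partial/\partial x_i$. All monomials of $P$ have weight divisible by $r$, so $\eta=e_2(P)$ centralizes $C_r$. It is a full shear, since each factor of $F$ has a monomial divisible by all its other monomials.

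Suppose that $\psi=\eta^{-1}\beta\eta$ is $x_1$-parabolic. The first column of its Jacobian matrix has one nonzero entry, so this entry $\partial_1\psi_1$ is a constant $\lambda\ne0$. Put $\mathcal D=\partial_1+F^m\partial_2$. For every polynomial $A$,
$$\partial_1((A)\psi)=\lambda(\partial_1A)\psi,\qquad\partial_1((A)\eta)=(\mathcal DA)\eta.$$
Since $\beta\eta=\eta\psi$, we get $\mathcal D((A)\beta)=\lambda(\mathcal DA)\beta$. Taking $A=x_i$ gives
$$\mathcal D\beta_1=\lambda,\qquad\mathcal D\beta_2=\lambda((F)\beta)^m,\qquad\mathcal D\beta_i=0\quad(i\ge3).$$
For $i\ne2$ this shows that $F^m\partial_2\beta_i$ has degree less than $d$, so $\partial_2\beta_i=0$. The Jacobian matrix of $\beta$ then shows that $\partial_2\beta_2$ is a constant $\lambda'\ne0$, and the equation for $\beta_2$ reads
\begin{equation}\label{eq:powers}
\lambda((F)\beta)^m-\lambda'F^m=\partial_1\beta_2.
\end{equation}
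Over an algebraic closure, the left side is $\lambda$ times the product of the $m$ polynomials $(F)\beta-\rho F$ with $\rho^m=\lambda'/\lambda$. At most one of them is constant, while the right side has degree less than $m-1$. So both sides vanish. Thus $\partial_1\beta_2=0$, and $(F)\beta$ is a scalar multiple of $F$.

It follows that $\beta$ permutes the irreducible factors of $F$ up to scalars, preserving their multiplicities. By the choice of exponents, it multiplies each of $x_i$ $(i\ne2)$, $x_1^r-1$ and $x_1x_i-1$ $(i\ge3)$ by a scalar. Hence $\beta_1=\zeta x_1$ with $\zeta^r=1$, and $\beta_i=\zeta^{-1}x_i$ for $i\ge3$. The map $\sigma_\zeta^{-1}\beta$ satisfies the same hypotheses as $\beta$, so we may assume $\zeta=1$. Then $\lambda=1$ and $(F)\beta=F$, and \eqref{eq:powers} gives $\lambda'=1$. So $\beta_2-x_2$ involves neither $x_1$ nor $x_2$.
\end{proof}

\begin{lemma}\label{lem:twoshears}
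Given $d,r\ge1$, there are full shears $\eta_1,\eta_2\in\TA_n(\Q)$ of indices $1$ and $2$, centralizing $C_r$, with the following property. If $\deg\alpha\le d$ and $(\eta_1\eta_2)^{-1}\alpha(\eta_1\eta_2)$ is $x_1$-parabolic, then $\alpha\in C_r$.
\end{lemma}

\begin{proof}
Let $\eta_1=\varepsilon_{1,d+2}=e_1(P)$, and let $\eta_2$ be given by Lemma \ref{lem:oneshear} for the bound $d(\deg\eta_1)^2$. Then $\eta_1^{-1}\alpha\eta_1=\sigma e_2(Q)$, so $\sigma^{-1}\alpha=\eta_1e_2(Q)\eta_1^{-1}$. The first component of this map is
$$x_1+P(x_2+Q,x_3,\ldots,x_n)-P(x_2,x_3,\ldots,x_n).$$
Its degree in $x_2$ exceeds $d$ unless $Q=0$. Hence $\alpha=\sigma$.
\end{proof}

Let $Y$ be the set of $1$-dominant automorphisms. Thinness allows us to pass from bounded sets to $S$.

\begin{lemma}\label{lem:pingpong}
Let $S,d,r$ be as in Theorem \ref{mt3}. There is $\theta\in\TA_n(\Q)$, centralizing $C_r$, such that for all $\alpha\in S$ and $\psi\in Y$:\\
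1) $\deg(\alpha\theta\psi)>d\deg\psi$,\\
2) if $\alpha\notin C_r$, then $\theta^{-1}\alpha\theta\psi\notin Y$.
\end{lemma}

\begin{proof}
A sequence whose $\nu$-th term is $\nu$-steep is incompressible, by Lemma \ref{lem:degrees}. Since $S$ is thin, there is therefore $e\ge2$ such that $\deg(\alpha\phi)>\deg\phi$ for all $\alpha\in S\pri B_e$ and all $e$-steep $\phi$. Otherwise, counterexamples for $e=2,3,\ldots$ would violate Definition \ref{def:thin}. Fix $R>\max(d,e)$. Using Lemma \ref{lem:degrees} for $\alpha\in B_e$, we obtain for all $\alpha\in S$ and all $R$-steep $\phi$
\begin{equation}\label{eq:steep}
\deg(\alpha\phi)\ge\deg\phi,\quad\text{with strict inequality if }\alpha\notin B_e.
\end{equation}

Let $\eta_1,\eta_2$ be given by Lemma \ref{lem:twoshears}, applied with a bound for the degrees in $\Sigma_R^{-1}B_e\Sigma_R$. Put $\rho=\Sigma_R\eta_1\eta_2$. Choose $D$ greater than all degrees in $\rho^{-1}B_e\rho$, and let $\theta=\rho\Sigma_D$.

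Let $\psi\in Y$. By Lemma \ref{lem:degrees}, $\Sigma_D\psi$ is $D$-steep, so it is $1$-dominant. Applying $\eta_2$ and then $\eta_1$ makes it $2$-dominant and then $1$-dominant again, and increases its degree. Hence $\theta\psi$ is $R$-steep and $\deg(\theta\psi)\ge R\deg\psi$. With \eqref{eq:steep} this gives 1).

For 2), suppose that $\alpha\theta\psi=\theta\psi'$ with $\psi'\in Y$. Applying \eqref{eq:steep} to both $\alpha$ and $\alpha^{-1}$, we find $\deg(\theta\psi)=\deg(\theta\psi')$, so $\alpha\in B_e$. Now $\rho^{-1}\alpha\rho$ has degree less than $D$ and sends the $D$-steep map $\Sigma_D\psi$ to the $D$-steep map $\Sigma_D\psi'$. By Lemma \ref{lem:degrees} it is $x_1$-parabolic. Lemma \ref{lem:twoshears} gives $\Sigma_R^{-1}\alpha\Sigma_R\in C_r$, and so $\alpha\in C_r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mt3}]
Take $\theta$ from Lemma \ref{lem:pingpong}, put $A=\deg\theta$ and $\varepsilon=\varepsilon_{1,2A}$, and define $\gamma=\theta\varepsilon\theta^{-1}$. The powers of $\gamma$ form a bounded set. We have two moves.
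\begin{itemize}
\item If $\phi\notin Y$ and $c\ne0$, then $\varepsilon^c\phi\in Y$ and $\deg(\varepsilon^c\phi)\ge2A\deg\phi$, by Lemma \ref{lem:degrees}.
\item If $\phi\in Y$ and $\alpha\in S\pri C_r$, then $\theta^{-1}\alpha\theta\phi\notin Y$ and $\deg(\theta^{-1}\alpha\theta\phi)\ge A^{-1}\deg\phi$, by Lemma \ref{lem:pingpong}.
\end{itemize}

Let $\omega=\alpha_k\gamma^{c_k}\cdots\gamma^{c_1}\alpha_0$ be a reduced word, and let $\psi\in\GA_n(\K)$. Define
$$\pi_1=\theta^{-1}\alpha_0\psi,\qquad\pi_{j+1}=(\theta^{-1}\alpha_j\theta)\,\varepsilon^{c_j}\pi_j\quad(1\le j<k),$$
so that $\psi=\alpha_0^{-1}\theta\pi_1$ and $\omega\psi=\alpha_k\theta\varepsilon^{c_k}\pi_k$. If $\pi_j\notin Y$, then $\pi_j,\ldots,\pi_k$ all lie outside $Y$, and the degree at least doubles at each step. If $\pi_j\in Y$, the same moves applied backwards show that $\pi_j,\ldots,\pi_1$ all lie in $Y$, and again the degree at least doubles at each step. By part 1) of Lemma \ref{lem:pingpong}, for each $j$ we have
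\begin{equation}\label{eq:valley}
\deg(\omega\psi)>2^{k-j}d\deg\pi_j\qquad\text{or}\qquad\deg\psi>2^{j-1}d\deg\pi_j.
\end{equation}
For $\psi=\id$ the second case cannot occur, so $\deg\omega>d$.

It remains to prove that the set of reduced words is thin. Let $(\psi_\nu)$ be incompressible with constant $\epsilon$, and let $\omega_\nu$ be reduced words with $\deg(\omega_\nu\psi_\nu)=O(\deg\psi_\nu)$. Suppose that $(\omega_\nu)$ is unbounded. After passing to a subsequence, we may assume that it has no bounded subsequence, and that the lengths $k_\nu$ are constant or tend to infinity. We add an index $\nu$ to the notation above. By \eqref{eq:valley}, $\deg\pi_{j,\nu}=O(\deg\psi_\nu)$ for each $j$.

We claim that $(\alpha_{j,\nu})_\nu$ is bounded for each fixed $j$. Assume this for all smaller indices, and let $\beta_\nu$ be the part of $\omega_\nu$ to the right of $\alpha_{j,\nu}$. Then $(\beta_\nu)$ is bounded, so $(\beta_\nu\psi_\nu)$ is incompressible by Lemma \ref{lem:thin}. The map $\alpha_{j,\nu}\beta_\nu\psi_\nu$ equals $\theta\pi_{j+1,\nu}$ or $\omega_\nu\psi_\nu$, so its degree is $O(\deg\psi_\nu)=O(\deg(\beta_\nu\psi_\nu))$. Since $S$ is thin, the claim follows.

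If $k_\nu$ is constant, the claim makes $(\omega_\nu)$ bounded, a contradiction. So $k_\nu\to\infty$. Fix $j$ with $2^{j-1}\epsilon>1$. By the claim, $\pi_{j,\nu}\psi_\nu^{-1}$ is a bounded sequence, so $\deg\pi_{j,\nu}\ge\epsilon\deg\psi_\nu$ for large $\nu$. For large $\nu$, both alternatives in \eqref{eq:valley} then fail. This contradiction completes the proof.
\end{proof}

\section{An automorphism that is co-tame over $\C$ but not over $\R$}\label{sec:real}

Roots of unity played an active part in Lemma \ref{lem:unpack}. We end by showing that their presence in the ground field can decide whether a given map is co-tame.

\begin{theorem}
For every $n\ge3$ there is $\phi\in\TA_n(\Q)$ that is co-tame in $\GA_n(\C)$ but not in $\GA_n(\R)$.
\end{theorem}

\begin{proof}
Apply Theorem \ref{mt3} with $\K=\C$, $r=15$, $d=15^2$ and $S=B_d$. Put $\delta=e_2(x_1^{15})$ and $\phi=\gamma\,e_1(1)\,\gamma^{-1}\delta$.

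Let $\zeta\in\C$ have order $15$. Since $\gamma$ and $\delta$ centralize $C_{15}$, we have
$$\sigma_\zeta\phi\sigma_\zeta^{-1}\phi^{-1}=\gamma\,e_1(\zeta-1)\,\gamma^{-1}.$$
Conjugating by $C_{15}$ and multiplying, we find $\gamma e_1(c)\gamma^{-1}$ in $\langle\Af_n(\C),\phi\rangle$ for all $c\in(\zeta-1)\Z[\zeta]$. As $15$ is not a prime power, $\zeta-1$ is a unit of $\Z[\zeta]$, and we may take $c=1$. So the group contains $\delta$, and $\phi$ is co-tame over $\C$ by Theorem \ref{thm:DB}.

A non-affine element of $\langle\Af_n(\R),\phi\rangle$ can be written $\alpha_0\phi^{\pm1}\alpha_1\cdots\phi^{\pm1}\alpha_k$ with $k\ge1$ and $\alpha_i\in\Af_n(\R)$, where $\alpha_i\ne\id$ whenever it stands between opposite exponents. Substitute the definition of $\phi$. All letters other than $\gamma^{\pm1}$ lie in $B_d$, and those between two consecutive letters $\gamma^{\pm1}$ are
$$e_1(\pm1),\qquad\delta\alpha_i,\qquad\alpha_i\delta^{-1},\qquad\alpha_i\ne\id,\qquad\delta\alpha_i\delta^{-1}\ne\id.$$
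These maps are real and different from the identity, so none lies in $C_{15}$. The element is thus a reduced word and has degree greater than $d$. Hence $\delta\notin\langle\Af_n(\R),\phi\rangle$.
\end{proof}

\end{document}
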